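\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{ques}[thm]{Question}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\Mbar}{\overline{M}_{0,n}}
\newcommand{\cHom}{\mathcal{H}om}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\pos}{pos}

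\title[Nonvanishing of conformal blocks divisors]{A sharp vanishing level for type A conformal blocks divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Belkale, Gibney and Mukhopadhyay posed the problem of deciding when a conformal blocks divisor on $\overline{M}_{0,n}$ is non-zero.
In type A they proved vanishing above the critical level and the theta level, and gave a criterion when these levels coincide.
For $\mathfrak{sl}_k$ we define a smaller bound using the Horn inequalities for $\mathfrak{gl}_{k-2}$, and prove it is exactly the level at which conformal blocks become classical.
Below this level the divisor is non-zero, and even big, except possibly in a layer of fixed thickness along the boundary of the cone where the bundle itself is non-zero.
For $\mathfrak{sl}_3$ we give a criterion with no exceptions.
\end{abstract}

\maketitle

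\section{Introduction}

Our aim is to determine which conformal blocks divisors of type A are non-zero.
Conformal blocks form vector bundles on the moduli space $\Mbar$ of stable pointed rational curves~\cite{TUY}.
Fakhruddin showed these bundles are quotients of the trivial bundles of classical coinvariants, so their first Chern classes are base point free~\cite{Fak}.
He also gave a formula for these classes, but it is a difference of large positive terms and does not reveal when they vanish.
Belkale, Gibney and Mukhopadhyay proved vanishing theorems in~\cite{BGM1}, and in~\cite{BGM2} they posed the problem of finding necessary and sufficient conditions for non-vanishing.
They give necessary conditions in type A, which are sufficient when the critical and theta levels coincide.
By contrast, the analogous problem for the \emph{rank} of the bundle is solved by a system of linear inequalities~\cite{AW,Bel}.
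We find the additional inequalities that govern the divisor.

Fix $k\geq 2$ and $n\geq 4$.
We identify dominant weights of $\fsl_k$ with partitions having at most $k-1$ parts, so the fundamental weights are $\omega_a=(1^a)$.
A \emph{tuple} is a sequence $\lambda=(\lambda^1,\dots,\lambda^n)$ of such partitions for which
\[
m=m(\lambda)=\frac1k\sum_{i=1}^n|\lambda^i|
\]
is an integer.
For an integer $\ell\geq\max_i\lambda^i_1$, let $\VV_{\lambda,\ell}$ be the conformal blocks bundle of level $\ell$ on $\Mbar$, and set $\VV_{\lambda,\ell}=0$ for smaller $\ell$.
The \emph{conformal blocks divisor} is $\DD_{\lambda,\ell}=c_1(\VV_{\lambda,\ell})$.

For $J=\{a_1<\dots<a_j\}\subseteq\{1,\dots,k-2\}$, let $\sigma_J\in H^*(\Gr(j,k-2))$ be the Schubert class of the partition $(a_j-j,\dots,a_1-1)$.
Say $(J_1,\dots,J_n)$ is a \emph{Horn list of size $j$} if each $J_i$ has size $j$ and $\sigma_{J_1}\cdots\sigma_{J_n}\neq0$.
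Define the \emph{Horn level} of $\lambda$ as
\begin{equation}
\label{eq:h}
h(\lambda)=\min\left(\sum_{i=1}^n\Big(\lambda^i_1+\sum_{a\in J_i}\lambda^i_{a+1}\Big)-(j+1)m\right),
\end{equation}
where the minimum is over all Horn lists of all sizes $0\leq j\leq k-2$.
A tuple is \emph{elementary} if it is a permutation of $(\omega_1,\omega_1,\omega_{k-1},\omega_{k-1},0,\dots,0)$.
Say $(\lambda,\ell)$ is \emph{deep} if there is an elementary $\mu$ so that $\lambda-\mu$ is a tuple and $\VV_{\lambda-\mu,\ell-1}\neq0$.

\begin{thm}
\label{t:main}
Let $\lambda$ be a tuple and $\ell$ an integer.
\begin{enumerate}
\item If $\ell\geq h(\lambda)$, then $\VV_{\lambda,\ell}$ is the trivial bundle of classical coinvariants, so $\DD_{\lambda,\ell}=0$.
\item If $\ell<h(\lambda)$ and $\VV_{\lambda,\ell}\neq0$, then $\rk\VV_{\lambda,\ell}<\rk\VV_{\lambda,\ell+1}$.
\item If $(\lambda,\ell)$ is deep, then $\DD_{\lambda,\ell}\neq0$ if and only if $\ell<h(\lambda)$.
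\end{enumerate}
\end{thm}

The term $j=k-2$ in~\eqref{eq:h} is $m$, which recovers vanishing above the critical level from~\cite{BGM1}.
The term $j=0$ is the same bound for the dual weights, and the average of these two terms gives vanishing above the theta level.
The remaining terms are needed once $k\geq4$.
For example, with $k=4$ and
\begin{equation}
\label{eq:example}
\lambda=\big((5,4),\ (5,2,2),\ (3,2,2),\ (3,2,2)\big),
\end{equation}
the critical and theta levels give vanishing for $\ell\geq8$.
However $h(\lambda)=6$, and $\DD_{\lambda,5}\neq0$ by Example~\ref{e:sl4}.

Parts (1) and (2) hold with no further hypothesis.
They say the fusion multiplicities of $\fsl_k$, once non-zero, increase strictly with the level until they equal the Littlewood--Richardson multiplicity at level $h(\lambda)$.
For three weights of $\fsl_3$, this behavior was found by B\'egin, Mathieu and Walton~\cite{BMW}.

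The hypothesis in part (3) excludes only a thin set.
View $(\lambda,\ell)$ as a point of $\mathbb{R}^{n(k-1)+1}$, using the fundamental weights as an orthonormal basis.
By~\cite{AW,Bel}, there is a rational polyhedral cone $\cC$ of full dimension so that $\VV_{\lambda,\ell}\neq0$ if and only if $(\lambda,\ell)\in\cC$.

\begin{cor}
\label{c:big}
Suppose $(\lambda,\ell)\in\cC$ has distance at least $\sqrt5$ from the boundary of $\cC$.
Then $\DD_{\lambda,\ell}$ is big if $\ell<h(\lambda)$, and is zero otherwise.
\end{cor}

This decides non-vanishing for a set of density one among the non-zero bundles, including all large multiples of any interior point of $\cC$.
For $k=3$ we treat the remaining pairs as well (Corollary~\ref{c:sl3}).
For $k\geq4$ we show the remaining pairs are governed by finitely many systems of linear inequalities, but we do not list these systems.

We prove Theorem~\ref{t:main} by viewing the level as a degree function on the ring of classical invariants.
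There are three steps.
First, a one-parameter subgroup bounds this degree by $h(\lambda)$.
Second, we construct an invariant of each admissible degree as a determinant, following Schofield~\cite{Sch1} and Belkale~\cite{Bel04,Bel}.
Its leading coefficient detects maps into the unbalanced bundle $\cO(1)\oplus\cO^{k-2}\oplus\cO(-1)$, and our main task is to show this coefficient is non-zero.
Third, we multiply by an explicit invariant whose degree depends on a cross-ratio.

\medskip

\noindent\textbf{Organization:}
Section~\ref{s:background} reviews conformal blocks and parabolic bundles.
In Section~\ref{s:main} we determine the levels of classical invariants, and in Section~\ref{s:proof} we deduce Theorem~\ref{t:main} and its corollaries.
Section~\ref{s:remarks} describes what remains open.

\section{Preliminaries}
\label{s:background}

We work over $\CC$.
Throughout, $z=(z_1,\dots,z_n)$ is a sequence of distinct complex numbers, which we also view as points of $\PP^1$.
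Let $e_1,\dots,e_k$ be the standard basis of $\CC^k$.
Let $e\in\fsl_k$ be the matrix unit sending $e_k$ to $e_1$, and set $u(t)=1+te$.

\subsection{Conformal blocks}

Let $X=(X_1,\dots,X_n)$ be a sequence of $k\times k$ matrices of variables.
For a tuple $\lambda$, let $A(\lambda)$ be the space of polynomials $b(X)$ satisfying
\begin{equation}
\label{eq:invariant}
b(\gamma_1X_1g,\dots,\gamma_nX_ng)=\det(g)^m\prod_{i,a}(\gamma_i)_{aa}^{\lambda^i_a}\cdot b(X)
\end{equation}
for all $g\in GL_k$ and all invertible lower triangular $\gamma_i$.
By the Borel--Weil theorem, $A(\lambda)=(V_{\lambda^1}\otimes\dots\otimes V_{\lambda^n})^{\fsl_k}$.
Here $V_{\lambda^i}$ is spanned by the products having, for each $a$, exactly $\lambda^i_a-\lambda^i_{a+1}$ factors that are maximal minors of the first $a$ rows of $X_i$.
Note $A(\lambda)A(\mu)\subseteq A(\lambda+\mu)$.

Let $e^{(i)}$ be the action of $e$ on the $i$th factor, and set $T=\sum_iz_ie^{(i)}$.
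These operators are commuting derivations.
The \emph{level} of a non-zero $b\in A(\lambda)$ at $z$ is
\[
\lev_z(b)=\deg_t\,b\big(X_1u(tz_1),\dots,X_nu(tz_n)\big)=\max\{j:T^jb\neq0\}.
\]
Since it is a degree, $\lev_z(bb')=\lev_z(b)+\lev_z(b')$.
Write $A_\ell(\lambda;z)$ for the subspace of $A(\lambda)$ consisting of $0$ and the elements of level at most $\ell$.

\begin{lem}
\label{l:lower}
Every non-zero $b\in A(\lambda)$ has $\lev_z(b)\geq\max_i\lambda^i_1$.
\end{lem}

\begin{proof}
It suffices to treat $i=1$.
Since $b$ is invariant, we may translate $z$ so that $z_1=0$.
Let $f$ be the transpose of $e$.
On $\bigotimes_{i>1}V_{\lambda^i}$, the operators $T$, $\sum_{i>1}z_i^{-1}f^{(i)}$ and $\sum_{i>1}[e,f]^{(i)}$ form an $\fsl_2$--triple.
Expand $b$ in a weight basis of $V_{\lambda^1}$.
By irreducibility, the coefficient $b'$ of the highest weight vector is non-zero.
It has weight $-\lambda^1_1$ for our triple, so $T^{\lambda^1_1}b'\neq0$.
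\end{proof}

The next result is usually stated for the dual representations.
This makes no difference, as the diagram automorphism of $\fsl_k$ preserves $\CC e$ and exchanges each $V_{\lambda^i}$ with its dual.
Lemma~\ref{l:lower} covers the levels where we set $\VV_{\lambda,\ell}=0$.

\begin{prop}[\cite{FSV,Bea,Fak}]
\label{p:blocks}
The dual of $\VV_{\lambda,\ell}$ is a subbundle of the trivial bundle on $\Mbar$ with fiber $A(\lambda)$.
Its fiber at $(\PP^1;z)$ is $A_\ell(\lambda;z)$.
\end{prop}

In particular, $\dim A_\ell(\lambda;z)$ does not depend on $z$.
Moreover, $z\mapsto A_\ell(\lambda;z)$ extends to a morphism $\Phi_{\lambda,\ell}$ from $\Mbar$ to a Grassmannian, and $\DD_{\lambda,\ell}$ is the pullback of the Pl\"ucker class.
Therefore
\begin{equation}
\label{eq:moves}
\DD_{\lambda,\ell}\neq0\quad\text{if and only if}\quad A_\ell(\lambda;z)\text{ depends on }z.
\end{equation}

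\subsection{Positions}

Let $Y$ be an invertible $k\times k$ matrix, whose rows $\xi_1,\dots,\xi_k$ we view as linear forms on $\CC^k$.
For a subspace $W$, let $\rho_a$ be the rank of $\xi_1|_W,\dots,\xi_a|_W$.
The \emph{position} of $W$ is $\pos(W,Y)=\{a:\rho_a>\rho_{a-1}\}$.
The subspaces with a given position form a Schubert cell.
Say $W$ is \emph{central} if $\langle e_1\rangle\subseteq W\subseteq\langle e_1,\dots,e_{k-1}\rangle$.

\begin{lem}
\label{l:central}
For general $X$,
\[
h(\lambda)=\min_{W\ \mathrm{central}}\left(\sum_i\sum_{a\in\pos(W,X_i)}\lambda^i_a-m\dim W\right).
\]
\end{lem}

\begin{proof}
For general $Y$ we have $\xi_1(e_1)\neq0$, and the forms
\[
\xi_{a+1}-\frac{\xi_{a+1}(e_1)}{\xi_1(e_1)}\,\xi_1\qquad(1\leq a\leq k-2)
\]
give a general basis for the dual of $\langle e_1,\dots,e_{k-1}\rangle/\langle e_1\rangle$.
If $W$ is central and $W/\langle e_1\rangle$ has position $J$ for this basis, then $\pos(W,Y)=\{1\}\cup\{a+1:a\in J\}$.
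By Kleiman transversality, general Schubert cells with positions $J_1,\dots,J_n$ intersect if and only if $(J_1,\dots,J_n)$ is a Horn list.
\end{proof}

\subsection{Parabolic bundles}
\label{ss:parabolic}

A \emph{parabolic bundle} is a vector bundle on $\PP^1$ with a finite decreasing filtration, indexed by integers, of its fiber at each $z_i$.
The indices where a filtration jumps, counted with multiplicity, are its \emph{weights}.
The \emph{type} of a parabolic bundle records its rank, degree and weights.
Subbundles and quotient bundles carry the induced filtrations.

Let $\cHom(F,E)$ be the sheaf of maps preserving the filtrations, and let $\Hom(F,E)$ and $\chi(F,E)$ be its space of sections and its Euler characteristic.
Then
\begin{equation}
\label{eq:chi}
\chi(F,E)=\chi(F^*\otimes E)-\sum_i\#\{(w,w'):w\text{ a weight of }F_{z_i},\ w'\text{ a weight of }E_{z_i},\ w>w'\}
\end{equation}
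depends only on the types.
The sequence formed by a subbundle and its quotient splits locally as a sequence of parabolic bundles, so $\cHom$ is exact on it in either argument.

The parabolic bundles of type $\alpha$ form a smooth irreducible stack $\Bun_\alpha$ of dimension $-\chi(\alpha,\alpha)$.
A general point has general filtrations and \emph{balanced} underlying bundle, meaning the degrees of its summands differ by at most one.
Let $\hom(\alpha,\beta)$ be the dimension of $\Hom(F,E)$ for general $(F,E)\in\Bun_\alpha\times\Bun_\beta$.
Set $\ext(\alpha,\beta)=\hom(\alpha,\beta)-\chi(\alpha,\beta)$, which is the general dimension of $H^1(\cHom(F,E))$.

For types $\gamma$ and $\delta$ with sum $\beta$, let $\cE(\gamma,\delta)$ be the stack of pairs $G\subseteq E$ where $G$ is a subbundle of type $\gamma$ and $C=E/G$ has type $\delta$.
It is a vector bundle stack over $\Bun_\gamma\times\Bun_\delta$ with fibers $[H^1(\cHom(C,G))/H^0(\cHom(C,G))]$.
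Thus it is smooth and irreducible of dimension $-\chi(\beta,\beta)+\chi(\gamma,\delta)$.
Let $\cZ(\alpha,\gamma,\delta)$ be the stack of such pairs together with $F\in\Bun_\alpha$ and a generically surjective $\varphi\in\Hom(F,G)$.

\begin{lem}
\label{l:Z}
The map $\cZ(\alpha,\gamma,\delta)\to\cE(\gamma,\delta)$ is smooth, and $\cZ(\alpha,\gamma,\delta)$ has pure dimension
\[
-\chi(\alpha,\alpha)-\chi(\beta,\beta)+\chi(\alpha,\gamma)+\chi(\gamma,\delta).
\]
\end{lem}

\begin{proof}
Deformations of $(F,\varphi)$ relative to $G$ are governed by the two-term complex $\cHom(F,F)\to\cHom(F,G)$ given by composing with $\varphi$.
Obstructions lie in $H^1$ of its cokernel, which vanishes since the cokernel is a torsion sheaf.
So the map is smooth of relative dimension $\chi(\alpha,\gamma)-\chi(\alpha,\alpha)$.
\end{proof}

We will use two bundles of rank $k$ and degree $0$:
\[
E_0=\cO^k\qquad\text{and}\qquad E_1=\cO(1)\oplus\cO^{k-2}\oplus\cO(-1).
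\]
Both are trivialized over $\CC\subset\PP^1$, with sections of $\cO(d)$ being polynomials of degree at most $d$.
Let $H=\cO(1)\oplus\cO^{k-2}\subseteq E_1$.
Given $\lambda$, invertible matrices $X$ and a subbundle $G$ of $E_0$ or $E_1$, define
\[
s_\ell(G)=\ell\deg G+m\rk G-\sum_i\sum_{a\in\pos(G_{z_i},X_i)}\lambda^i_a.
\]
The following standard result says that a general parabolic bundle is semistable when conformal blocks exist.
It follows from their description as generalized theta functions.

\begin{prop}[\cite{Pau}, see also~\cite{AW,TW,Bel}]
\label{p:semistable}
If $\VV_{\lambda,\ell}\neq0$ and $X$ is general, then $s_\ell(G)\leq0$ for every subbundle $G\subseteq E_0$.
\end{prop}

\section{Main Result}
\label{s:main}

In this section we fix $z$ and prove the following.

\begin{thm}
\label{t:levels}
Suppose $A(\lambda)\neq0$, and let $\ell_0$ be least so that $\VV_{\lambda,\ell_0}\neq0$.
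Then $A(\lambda)$ has an element of level exactly $\ell$ if and only if $\ell_0\leq\ell\leq h(\lambda)$.
\end{thm}

\subsection{Bounding the level}

\begin{lem}
\label{l:upper}
Every non-zero $b\in A(\lambda)$ has $\lev_z(b)\leq h(\lambda)$.
\end{lem}

\begin{proof}
Take $X$ general and $W$ central.
Let $\pi$ be a projection onto $W$, and set $\tau=1+(t-1)\pi$.
Since $e$ kills $W$ and has image in $W$, we have $\tau e\tau^{-1}=te$.
Then~\eqref{eq:invariant} gives
\[
b\big(X_1u(tz_1),\dots,X_nu(tz_n)\big)=t^{-m\dim W}\,b\big(X_1\tau u(z_1),\dots,X_n\tau u(z_n)\big).
\]
Let $\rho^i_a$ be the rank of the first $a$ rows of $X_i\pi$.
Each maximal minor of the first $a$ rows of $X_i\tau u(z_i)$ has degree at most $\rho^i_a$ in $t$.
Hence
\[
\lev_z(b)\leq\sum_{i,a}(\lambda^i_a-\lambda^i_{a+1})\rho^i_a-m\dim W=\sum_i\sum_{a\in\pos(W,X_i)}\lambda^i_a-m\dim W.
\]
Now apply Lemma~\ref{l:central}.
\end{proof}

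\subsection{Invariants via determinants}
\label{ss:det}

Assume $\ell\geq1$ and $\max_i\lambda^i_1\leq\ell\leq m$.
Let $F=\bigoplus_{c=1}^\ell\cO(-d_c)$ be the balanced bundle of rank $\ell$ and degree $\ell-m$, so each $d_c\geq0$.
Choose a basis $v_{i,1},\dots,v_{i,\ell}$ of each fiber $F_{z_i}$, and make $F$ parabolic by giving $v_{i,c}$ weight $\ell+1-c$.
Call the resulting type $\alpha_\ell$.

Let $\xi_{i,1},\dots,\xi_{i,k}$ be the rows of $X_i$.
For invertible $X$, make $E_0$ and $E_1$ parabolic by giving weight $\ell-\lambda^i_a$ to the $a$th vector of the basis dual to these rows.
Both have the same type $\beta_\ell$.
A map of vector bundles $\varphi$ from $F$ to $E_0$ or $E_1$ preserves the filtrations exactly when
\begin{equation}
\label{eq:system}
\xi_{i,a}\big(\varphi(z_i)v_{i,c}\big)=0\qquad\text{for all }i,a\text{ and all }c\leq\lambda^i_a.
\end{equation}
By~\eqref{eq:chi}, every subbundle $G$ of $E_0$ or $E_1$ satisfies
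\begin{equation}
\label{eq:chi-s}
\chi(F,G)=s_\ell(G).
\end{equation}

There are $km$ equations in~\eqref{eq:system}.
For either target, the space of all bundle maps from $F$ has dimension $k\sum_c(d_c+1)=km$.
Let $b_F(X)$ and $b'_F(X)$ be the determinants of~\eqref{eq:system} for the targets $E_0$ and $E_1$, computed in monomial bases.
They are non-zero exactly when $\Hom(F,E_0)=0$ and $\Hom(F,E_1)=0$, respectively.

\begin{lem}
\label{l:det}
We have $b_F\in A_\ell(\lambda;z)$.
The coefficient of $t^\ell$ in $b_F(X_1u(tz_1),\dots,X_nu(tz_n))$ is $\pm b'_F(X)$.
\end{lem}

\begin{proof}
A lower triangular $\gamma_i$ acts triangularly on the equations~\eqref{eq:system}, while $g$ acts on the unknowns with determinant $\det(g)^m$.
This gives~\eqref{eq:invariant}.

Let $y$ be the coordinate on $\CC$.
A basis for the maps $F\to E_0$ consists of the matrices whose only non-zero column, say column $c$, equals $y^je_a$ with $j\leq d_c$.
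Replacing each $X_i$ with $X_iu(tz_i)$ has the effect of replacing $\varphi(y)$ with $u(ty)\varphi(y)$.
This fixes $y^je_a$ for $a<k$ and sends $y^je_k$ to $y^je_k+ty^{j+1}e_1$.
When $j<d_c$, the added term is a multiple of another basis element, so it does not change the determinant.
Thus $t$ matters in only $\ell$ basis elements, one for each $c$, and the determinant has degree at most $\ell$.
Its coefficient of $t^\ell$ is obtained by replacing $y^{d_c}e_k$ with $y^{d_c+1}e_1$ for each $c$.
The result is the monomial basis for the maps $F\to E_1$.
\end{proof}

To show $b'_F\neq0$ we need two facts about general maps.
The first is a parabolic form of a theorem of Schofield~\cite{Sch2}; see~\cite{Bel,CB} for closely related statements.
It applies only to general points of $\Bun_\beta$, so not to $E_1$.
The second lets us replace $E_1$ with the balanced bundle $H$.

\begin{lem}
\label{l:schofield}
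For any types $\alpha$ and $\beta$, there is a type $\gamma$ with $\chi(\alpha,\gamma)\geq\hom(\alpha,\beta)$ so that a general $E\in\Bun_\beta$ has a subbundle of type $\gamma$.
\end{lem}

\begin{lem}
\label{l:divisor}
Let $\beta$ have rank $k$ and degree $0$, and suppose $\hom(\alpha,\beta)=0$.
Let $F\in\Bun_\alpha$ be general, and let $E$ be $E_1$ with general filtrations of type $\beta$.
Then $\Hom(F,E)=\Hom(F,H)$.
\end{lem}

We prove these lemmas in Section~\ref{ss:maps}, after showing how they imply the theorem.

\begin{proof}[Proof of Theorem~\ref{t:levels}]
The condition is necessary by Proposition~\ref{p:blocks} and Lemma~\ref{l:upper}.
If $\lambda=0$, then $\ell_0=h(\lambda)=0$ and we are done.
Otherwise, take $\ell_0\leq\ell\leq h(\lambda)$.
Since $1\leq\max_i\lambda^i_1\leq\ell_0$ and $h(\lambda)\leq m$, the construction above applies at both levels $\ell_0$ and $\ell$.
Let $X$ be general.

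\medskip

\noindent\textbf{Step 1:} We show $\hom(\alpha_\ell,\beta_\ell)=0$.
Every subbundle $G\subseteq E_0$ has $\deg G\leq0$, so $s_\ell(G)\leq s_{\ell_0}(G)\leq0$ by Proposition~\ref{p:semistable}.
The claim follows from~\eqref{eq:chi-s} and Lemma~\ref{l:schofield}.

\medskip

\noindent\textbf{Step 2:} We show $s_\ell(G)\leq0$ for every subbundle $G\subseteq H$.
Let $F_0$ be general of type $\alpha_{\ell_0}$.
By Step 1 at level $\ell_0$ we have $b_{F_0}\neq0$.
Its level is at most $\ell_0$, hence equals $\ell_0$ by minimality.
Lemma~\ref{l:det} now gives $b'_{F_0}\neq0$, so $\Hom(F_0,E_1)=0$.
Therefore
\[
s_{\ell_0}(G)=\chi(F_0,G)\leq\dim\Hom(F_0,G)=0.
\]
If $\deg G\leq0$, this implies $s_\ell(G)\leq0$.
Otherwise $\deg G=1$, so $G$ contains the summand $\cO(1)$ and $G/\cO(1)$ is a degree zero subbundle of $\cO^{k-2}$.
Such a subbundle is constant.
Thus the fibers $G_{z_i}$ all equal one central subspace, and Lemma~\ref{l:central} gives $s_\ell(G)\leq\ell-h(\lambda)\leq0$.

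\medskip

\noindent\textbf{Step 3:} Let $F$ be general of type $\alpha_\ell$.
The bundle $H$ is balanced and its induced filtrations are general, so it is a general parabolic bundle of its type.
By Step 2 and Lemma~\ref{l:schofield}, $\Hom(F,H)=0$.
By Step 1 and Lemma~\ref{l:divisor}, $\Hom(F,E_1)=0$.
Hence $b'_F\neq0$, and $b_F$ has level exactly $\ell$ by Lemma~\ref{l:det}.
\end{proof}

\subsection{Understanding general maps}
\label{ss:maps}

The first proof follows Schofield's dimension count.

\begin{proof}[Proof of Lemma~\ref{l:schofield}]
We induct on the rank of $\beta$.
If $\hom(\alpha,\beta)=0$, take $\gamma=0$.
Otherwise, consider triples $(F,E,\varphi)$ with $\varphi\in\Hom(F,E)$, where $(F,E)$ lies in the open set on which $\dim\Hom(F,E)$ is minimal.
These form an irreducible stack of dimension $-\chi(\alpha,\alpha)-\chi(\beta,\beta)+\hom(\alpha,\beta)$.
Let $K$ be the kernel of $\varphi$, let $G$ be the saturation of its image, and let $C=E/G$.
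For general triples these have fixed types $\kappa$, $\gamma_0\neq0$ and $\delta$.
Such triples are points of $\cZ(\alpha,\gamma_0,\delta)$, so Lemma~\ref{l:Z} gives
\[
\hom(\alpha,\beta)\leq\chi(F,G)+\chi(G,C).
\]
The map $F/K\to G$ is generically an isomorphism, so $\cHom(G,C)$ is a subsheaf of full rank in $\cHom(F/K,C)$.
Subtracting $\chi(F,E)$, we obtain
\[
\ext(\alpha,\beta)\leq\chi(G,C)-\chi(F,C)\leq\chi(F/K,C)-\chi(F,C)=-\chi(\kappa,\delta).
\]
A general $F$ has a subbundle $K$ of type $\kappa$, and $H^1(\cHom(F,C'))$ surjects onto $H^1(\cHom(K,C'))$ for every $C'$ of type $\delta$.
Therefore $\ext(\alpha,\delta)\geq-\chi(\kappa,\delta)\geq\ext(\alpha,\beta)$.

By induction, a general bundle of type $\delta$ has a subbundle of some type $\gamma_1$ with $\chi(\alpha,\gamma_1)\geq\chi(\alpha,\delta)+\ext(\alpha,\delta)$.
The irreducible stack $\cE(\gamma_0,\delta)$ dominates both $\Bun_\beta$ and $\Bun_\delta$.
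Taking preimages, a general $E$ has a subbundle of type $\gamma=\gamma_0+\gamma_1$, and
\[
\chi(\alpha,\gamma)\geq\chi(\alpha,\beta)+\ext(\alpha,\beta)=\hom(\alpha,\beta).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:divisor}]
Let $\Theta\subseteq\Bun_\beta$ be the locus with underlying bundle $E_1$.
It is irreducible, and has codimension $\dim\Ext^1_{\PP^1}(E_1,E_1)=1$.
Suppose the lemma fails.
Consider the irreducible stack of triples $(F,E,\varphi)$ over the open subset of $\Bun_\alpha\times\Theta$ on which $\dim\Hom(F,E)$ is minimal.
For general triples, the saturated image $G$ of $\varphi$ is not contained in $H$, and $G$ and $E/G$ have fixed types $\gamma\neq0$ and $\delta$.
Hence $\cZ(\alpha,\gamma,\delta)$ has an irreducible component $\cZ_0$ whose image in $\Bun_\alpha\times\Bun_\beta$ contains a dense subset of $\Bun_\alpha\times\Theta$.

We claim $\Ext^1_{\PP^1}(G,E_1/G)=0$ for such $G$, ignoring the filtrations.
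The summands of $G$ have degree at most $1$, and those of $E_1/G$ have degree at least $-1$.
So the group vanishes unless $E_1/G$ has a summand $\cO(-1)$.
In that case $G$ is killed by a non-zero map $E_1\to\cO(-1)$.
Every such map has kernel $H$, which proves the claim.

By the claim, $G$ extends along a deformation of $E_1$ to the trivial bundle.
Trivializing the fibers of this family at each $z_i$ compatibly with the subbundle, we can extend the filtrations without changing $\gamma$ or $\delta$.
Thus a general point of the irreducible stack $\cE(\gamma,\delta)$ has trivial underlying bundle $E$.
By Lemma~\ref{l:Z}, $\cZ_0$ is smooth over $\cE(\gamma,\delta)$, so it also has points with $E$ trivial.

The closure of the image of $\cZ_0$ in $\Bun_\alpha\times\Bun_\beta$ is therefore irreducible and strictly contains a divisor, so it is everything.
Then $\Hom(F,E)\neq0$ for general $(F,E)$, contradicting $\hom(\alpha,\beta)=0$.
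\end{proof}

\section{Proving Theorem~\ref{t:main}}
\label{s:proof}

Define
\[
S=\{(\lambda,\ell):\VV_{\lambda,\ell}\neq0\text{ and }\ell\leq h(\lambda)\}.
\]
By Theorem~\ref{t:levels}, $(\lambda,\ell)\in S$ if and only if $\rk\VV_{\lambda,\ell}>\rk\VV_{\lambda,\ell-1}$.
Multiplication of conformal blocks was used to compare divisors in~\cite{BGM2}.
Combined with our description of $S$, it gives the following.

\begin{prop}
\label{p:ideal}
Suppose $(\nu,\ell')\in S$.
If $A_\ell(\mu;z)\neq A_\ell(\mu;z')$, then $A_{\ell+\ell'}(\mu+\nu;z)\neq A_{\ell+\ell'}(\mu+\nu;z')$.
In particular, $\DD_{\mu,\ell}\neq0$ implies $\DD_{\mu+\nu,\ell+\ell'}\neq0$.
\end{prop}

\begin{proof}
The two given subspaces have equal dimension, so some $b\in A(\mu)$ has $\lev_z(b)\leq\ell<\lev_{z'}(b)$.
Since $\dim A_{\ell'}(\nu;z)>\dim A_{\ell'-1}(\nu;z')$, some $b'\in A(\nu)$ has $\lev_z(b')\leq\ell'\leq\lev_{z'}(b')$.
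Then $\lev_z(bb')\leq\ell+\ell'<\lev_{z'}(bb')$.
The last statement follows from~\eqref{eq:moves}.
\end{proof}

The non-vanishing in the next lemma is also a case of Fakhruddin's level one formula~\cite{Fak}.

\begin{lem}
\label{l:elementary}
Let $\mu$ be elementary.
\begin{enumerate}
\item For every tuple $\nu$, we have $h(\nu+\mu)=h(\nu)+2$.
\item If the four points in the support of $\mu$ have different cross-ratios in $z$ and $z'$, then $A_1(\mu;z)\neq A_1(\mu;z')$.
\end{enumerate}
\end{lem}

\begin{proof}
Each expression in~\eqref{eq:h} is linear in the tuple.
Since $m(\mu)=2$, its value at $\mu$ is $2+2(j+1)-2(j+1)=2$ for every Horn list.
This proves (1).

For (2), assume $\mu=(\omega_1,\omega_1,\omega_{k-1},\omega_{k-1},0,\dots,0)$.
For $i\in\{1,2\}$ let $\xi_i$ be the first row of $X_i$, and for $j\in\{3,4\}$ let $w_j$ be the last column of the adjugate of $X_j$.
Set $[ij]=\xi_i(w_j)$.
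The substitution defining $\lev_{z'}$ sends $[ij]$ to
\[
\xi_i\big(u(tz'_i-tz'_j)w_j\big)=[ij]+t(z'_i-z'_j)\,\xi_i(e_1)\,(w_j)_k.
\]
Now consider
\[
b=(z_1-z_4)(z_2-z_3)[13][24]-(z_1-z_3)(z_2-z_4)[14][23]\in A(\mu).
\]
After the substitution $b$ has degree at most two in $t$, and the coefficient of $t^2$ vanishes exactly when the two cross-ratios agree.
So $b$ lies in $A_1(\mu;z)$ but not in $A_1(\mu;z')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Parts (1) and (2) follow from Proposition~\ref{p:blocks} and Theorem~\ref{t:levels}.
For (3), it remains to treat a deep pair with $\ell<h(\lambda)$.
Let $\mu$ be elementary with $\VV_{\lambda-\mu,\ell-1}\neq0$.
Since $h(\lambda)$ is an integer, Lemma~\ref{l:elementary}(1) gives
\[
\ell-1\leq h(\lambda)-2=h(\lambda-\mu).
\]
Thus $(\lambda-\mu,\ell-1)\in S$, and $\DD_{\lambda,\ell}\neq0$ by Lemma~\ref{l:elementary}(2) and Proposition~\ref{p:ideal}.
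\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:big}]
By Theorem~\ref{t:main}(1) we may assume $\ell<h(\lambda)$.
For each elementary $\mu$ the vector $(\mu,1)$ has length $\sqrt5$, so $(\lambda-\mu,\ell-1)\in\cC$.
As above, it follows that $(\lambda-\mu,\ell-1)\in S$.
Distinct points of $M_{0,n}$ differ in some cross-ratio, so $\Phi_{\lambda,\ell}$ is injective on $M_{0,n}$ by Lemma~\ref{l:elementary}(2) and Proposition~\ref{p:ideal}.
The pullback of an ample class by a generically finite morphism is big.
\end{proof}

\begin{ex}
\label{e:sl4}
For $k=4$, the Horn lists of size one have $J_i=\{2\}$ for at most one $i$, so
\[
h(\lambda)=\min\Big\{m,\ \ \sum_i\lambda^i_1-m,\ \ \sum_i(\lambda^i_1+\lambda^i_2)-2m-\max_i(\lambda^i_2-\lambda^i_3)\Big\}.
\]
For $\lambda$ as in~\eqref{eq:example}, this is $\min\{8,8,6\}=6$.
Let $\theta=(2,1,1)$ be the highest weight of the adjoint representation.
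Subtracting $(\omega_1,\omega_1,\omega_3,\omega_3)$ from $\lambda$ leaves
\[
\nu=(2\omega_2,\theta,\theta,0)+(2\omega_2,\theta,0,\theta).
\]
Since $V_{2\omega_2}$ occurs in $V_\theta\otimes V_\theta$, we have $A(\nu)\neq0$.
As $h(\nu)=4$, this gives $\VV_{\nu,4}\neq0$.
Thus $(\lambda,5)$ is deep, and $\DD_{\lambda,\ell}\neq0$ precisely for $\ell=5$.
\end{ex}

Next we describe the shape of the answer for all pairs, deep or not.

\begin{cor}
\label{c:finite}
For fixed $k$ and $n$, the set of pairs with $\DD_{\lambda,\ell}\neq0$ is a finite union of translates $(\mu,\ell')+S$.
\end{cor}

\begin{proof}
Since $h$ is a minimum of linear forms, $S$ is the set of lattice points in a rational polyhedral cone.
By Gordan's lemma it is a finitely generated monoid.
The given set lies in $S$ by Theorem~\ref{t:main}(1) and is an ideal of $S$ by Proposition~\ref{p:ideal}, so it is finitely generated.
\end{proof}

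For $k=3$ we can name the translates.
We use Manon's theorem~\cite{Man} that for general $z$ the algebra of genus zero conformal blocks for $\fsl_3$ is generated in level one.
That is, $A_\ell(\lambda;z)$ is spanned by products of $\ell$ elements from spaces $A_1(\mu;z)$.

\begin{cor}
\label{c:sl3}
Let $k=3$.
Then $\DD_{\lambda,\ell}\neq0$ if and only if $(\lambda-\mu,\ell-1)\in S$ for some tuple $\mu\in\{0,\omega_1,\omega_2\}^n$ with at least four non-zero entries.
\end{cor}

\begin{proof}
First we check that for a tuple $\mu\in\{0,\omega_1,\omega_2\}^n$, we have $\DD_{\mu,1}\neq0$ exactly when $\mu$ has at least four non-zero entries.
With fewer, the bundle is pulled back from the point $\overline{M}_{0,3}$.
Otherwise, recall the level one fusion rules are addition in $\mathbb{Z}/3$.
Fusing two equal non-zero weights gives a non-zero weight, so we may repeat this until four non-zero weights remain.
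These must be $\omega_1,\omega_1,\omega_2,\omega_2$.
By factorization~\cite{TUY,Fak} and Lemma~\ref{l:elementary}(2), $\DD_{\mu,1}$ has positive degree on the corresponding copy of $\overline{M}_{0,4}$.
The condition in the corollary is now sufficient by Proposition~\ref{p:ideal}.

For the converse, let $b(z)\in A_\ell(\lambda;z)$ be a local section.
Differentiating $T^{\ell+1}b=0$ gives
\[
T^{\ell+1}\frac{\partial b}{\partial z_i}=-(\ell+1)\,e^{(i)}T^\ell b.
\]
So $\Phi_{\lambda,\ell}$ has non-zero differential at $z$ if and only if some $e^{(i)}T^\ell$ is non-zero on $A_\ell(\lambda;z)$.
Suppose $\DD_{\lambda,\ell}\neq0$ and take $z$ general.
By Manon's theorem there are $b_1,\dots,b_\ell$ of level at most one with product in $A(\lambda)$ and
\[
0\neq e^{(i)}T^\ell(b_1\cdots b_\ell)=\ell!\;e^{(i)}\big((Tb_1)\cdots(Tb_\ell)\big).
\]
Then every $b_j$ has level exactly one, and after reordering $e^{(i)}Tb_1\neq0$.
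Say $b_1\in A(\mu)$.
Then $\DD_{\mu,1}\neq0$, while $b_2\cdots b_\ell$ shows $(\lambda-\mu,\ell-1)\in S$.
\end{proof}

\section{Final Remarks}
\label{s:remarks}

We close with two problems that our results leave open.

\subsection{Pairs near the boundary}
Some hypothesis is needed in Theorem~\ref{t:main}(3).
For $k=3$ and $\lambda=((2,1),(2,1),(2,1),0)$ we have $\VV_{\lambda,2}\neq0$ and $h(\lambda)=3$, yet $\DD_{\lambda,2}=0$ since the bundle is pulled back from $\overline{M}_{0,3}$.
By Corollary~\ref{c:finite}, what remains of the non-vanishing problem for given $k\geq4$ and $n$ is a finite list.

\begin{ques}
What are the minimal generators of the ideal $\{(\lambda,\ell):\DD_{\lambda,\ell}\neq0\}$ of $S$?
Does $\DD_{N\lambda,N\ell}\neq0$ for some $N\geq1$ imply $\DD_{\lambda,\ell}\neq0$ for every tuple $\lambda$?
\end{ques}

Since $h(N\lambda)=Nh(\lambda)$, the second question has a positive answer for deep pairs.

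\subsection{Other types}
Proposition~\ref{p:blocks} holds for every simple Lie algebra, with $e$ a highest root vector.
So does Proposition~\ref{p:ideal}, if $S$ is defined as the set of pairs where the rank jumps.
Our description of $S$ uses determinants and is special to type A.

\begin{ques}
In the other types, is the level at which conformal blocks become classical determined by Schubert calculus for the Levi subgroup orthogonal to the highest root?
\end{ques}

\begin{thebibliography}{99}

\bibitem{AW} S. Agnihotri and C. Woodward, \emph{Eigenvalues of products of unitary matrices and quantum Schubert calculus}, Math. Res. Lett. 5 (1998).

\bibitem{Bea} A. Beauville, \emph{Conformal blocks, fusion rules and the Verlinde formula}, Israel Math. Conf. Proc. 9 (1996).

\bibitem{BMW} L. B\'egin, P. Mathieu and M. Walton, \emph{$\widehat{su}(3)_k$ fusion coefficients}, Modern Phys. Lett. A 7 (1992).

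\bibitem{Bel04} P. Belkale, \emph{Invariant theory of $GL(n)$ and intersection theory of Grassmannians}, Int. Math. Res. Not. (2004).

\bibitem{Bel} P. Belkale, \emph{Quantum generalization of the Horn conjecture}, J. Amer. Math. Soc. 21 (2008).

\bibitem{BGM1} P. Belkale, A. Gibney and S. Mukhopadhyay, \emph{Vanishing and identities of conformal blocks divisors}, Algebr. Geom. 2 (2015).

\bibitem{BGM2} P. Belkale, A. Gibney and S. Mukhopadhyay, \emph{Nonvanishing of conformal blocks divisors on $\overline{M}_{0,n}$}, Transform. Groups 21 (2016).

\bibitem{CB} W. Crawley-Boevey, \emph{General sheaves over weighted projective lines}, Colloq. Math. 113 (2008).

\bibitem{Fak} N. Fakhruddin, \emph{Chern classes of conformal blocks}, Contemp. Math. 564 (2012).

\bibitem{FSV} B. Feigin, V. Schechtman and A. Varchenko, \emph{On algebraic equations satisfied by hypergeometric correlators in WZW models II}, Comm. Math. Phys. 170 (1995).

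\bibitem{Man} C. Manon, \emph{The algebra of $SL_3(\mathbb{C})$ conformal blocks}, Transform. Groups 18 (2013).

\bibitem{Pau} C. Pauly, \emph{Espaces de modules de fibr\'es paraboliques et blocs conformes}, Duke Math. J. 84 (1996).

\bibitem{Sch1} A. Schofield, \emph{Semi-invariants of quivers}, J. London Math. Soc. 43 (1991).

\bibitem{Sch2} A. Schofield, \emph{General representations of quivers}, Proc. London Math. Soc. 65 (1992).

\bibitem{TW} C. Teleman and C. Woodward, \emph{Parabolic bundles, products of conjugacy classes and Gromov--Witten invariants}, Ann. Inst. Fourier 53 (2003).

\bibitem{TUY} A. Tsuchiya, K. Ueno and Y. Yamada, \emph{Conformal field theory on universal family of stable curves with gauge symmetries}, Adv. Stud. Pure Math. 19 (1989).

\end{thebibliography}

\end{document}
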